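\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage[margin=2.6cm]{geometry}
\newcommand{\alg}{\mathrm{alg}}
\newcommand{\G}{\mathrm{G}}
\newcommand{\Gal}{\mathrm{Gal}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Sk}{\mathrm{Sk}}
\newcommand{\Et}{\mathrm{Et}}
\newcommand{\Mor}{\mathrm{Mor}}
\newcommand{\rv}{\mathrm{rv}}
\newcommand{\RV}{\mathrm{RV}}
\newcommand{\bdn}{\mathrm{bdn}}
\newcommand{\cl}{\mathrm{cl}}
\newcommand{\A}{\mathbf{A}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\al}[1]{\langle #1\rangle}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{fact}[thm]{Fact}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{notation}[thm]{Notation}
\newtheorem{rem}[thm]{Remark}
\newtheorem*{claim}{Claim}

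\begin{document}
\title{Local-global principles, unbounded fields and NTP$_2$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We characterize NTP$_2$ among all fields of characteristic $0$ that satisfy a local-global principle for a compact family of henselian or real closed fields. Neither the field nor its localities are assumed to be bounded. Such a field is NTP$_2$ if and only if two Galois-theoretic finiteness conditions hold and a certain finite cover of its localities is NTP$_2$. This cover also computes the burden. For PRC fields we recover Montenegro's theorem. We obtain unbounded fields of finite burden with no henselian valuation, and we show that the cover cannot be replaced by the localities alone.
\end{abstract}

\tableofcontents

\section{Introduction}

A field $K$ satisfies the \emph{local-global principle} for a family $\F$ of algebraic extensions if every smooth geometrically integral $K$-variety with a point in each member of $\F$ has a $K$-point. Taking for $\F$ the algebraic closure, the real closures or the $p$-adic closures gives the PAC fields \cite{Ax}, the PRC fields \cite{Pre} and the P$p$C fields \cite{HJ}. General henselian fields were allowed in \cite{HP,Sch,Ers,Pop,HJP}. We call a field of characteristic $0$ a \emph{local-global field} if it satisfies the principle for a compact family of topologically henselian fields (Definition \ref{defLG}).

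A field is \emph{bounded} if it has finitely many extensions of each degree. A PAC field is simple exactly when it is bounded \cite{ChPi,Cha0}. Chernikov, Kaplan and Simon conjectured that a PRC or P$p$C field is NTP$_2$ exactly when it is bounded \cite[Conjecture 5.1]{CKS}. Montenegro \cite{Mon} proved this for PRC fields. She also showed that a bounded PRC or P$p$C field with $n\geq1$ orders or $p$-adic valuations has burden $n$. Johnson \cite{Joh} treated existentially closed fields with several orders and valuations. Montenegro and Rideau-Kikuchi \cite{MRK} extended the computation of the burden to bounded perfect pseudo $T$-closed fields.

These proofs of NTP$_2$ depend on boundedness, which allows one to fix the Galois group by naming constants. Large simple fields and large rosy fields are indeed bounded \cite{PW,KMW}. But NTP$_2$ fields need not be: by Chernikov's theorem \cite{Che}, $\mathbb C((t^\Gamma))$ is NTP$_2$ for every $\Gamma$. In this paper we decide which local-global fields are NTP$_2$, with no assumption of boundedness.

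For a V-topology $\tau$ on $K$, let $K_\tau$ be the algebraic closure of $K$ in its $\tau$-completion. The \emph{localities} $(K_i)_{i\in I}$ of $K$ are those $K_\tau$ which are not algebraically closed. The \emph{skeleton} $\Sk(K)$ consists of the localities, together with sorts which list the ways in which an \'etale algebra over a finite product of localities descends to $K$ (Definition \ref{defSk}). The field $K$ is not a sort of the skeleton. Our main result is the following.

\begin{thm}\label{main}
A local-global field $K$ is NTP$_2$ if and only if the following conditions hold.
\begin{enumerate}
\item[(a)] For each $d$, only finitely many localities have a proper extension of degree at most $d$.
\item[(b)] For each $d$, the map $L\mapsto(L\otimes_KK_i)_{i\in I}$ on isomorphism classes of \'etale algebras of rank $d$ has fibres of bounded finite size.
\item[(c)] $\Sk(K)$ is NTP$_2$.
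\end{enumerate}
If (a) and (b) hold and $I\neq\emptyset$, then $K$ has an inp-pattern of depth $\kappa$ in one variable if and only if $\prod_{i\in I}K_i$ has one in $\Sk(K)$. In particular they have the same burden.
\end{thm}

Under (a) and (b) the skeleton is a finite cover of the localities. When the localities are bounded, (a) and (b) together say that $K$ is bounded, and (c) says that the localities are NTP$_2$ (Corollary \ref{explicit}). So the theorem contains the PRC and P$p$C statements above. The new phenomena come from unbounded localities.

\begin{thm}\label{free}
Let $H_1,\dots,H_n$ be henselian or real closed fields of characteristic $0$, none algebraically closed, with $n\geq1$. There is a local-global field $K$ with exactly $n$ localities $K_i\equiv H_i$ and with $\G(K)=\G(K_1)*\dots*\G(K_n)$. Any such field is NTP$_2$ if and only if all the $H_i$ are, and $\bdn(K)=\sum_i\bdn(H_i)$. In particular there are unbounded fields of finite burden with no non-trivial henselian valuation.
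\end{thm}

One would like to replace (c) in general by the condition that every locality is NTP$_2$. This is false.

\begin{thm}\label{counter}
There is a local-global field which satisfies (a) and (b), whose only locality is NIP, and which has TP$_2$.
\end{thm}

We follow the plan of \cite{Mon,MRK}: a density theorem, an amalgamation theorem, and then the analysis of inp-patterns. The idea of amalgamating types of an unbounded field relative to Galois data is due to Chatzidakis for PAC fields \cite{Cha19}. Here the Galois data interact with the definable sets of the localities, and the skeleton is designed to record this interaction. We do not treat positive characteristic or non-compact families.

Section \ref{prelim} collects what we need on localities and approximation. In Section \ref{skeleton} we introduce the skeleton and prove the density and amalgamation theorems. Section \ref{stability} contains the proof of Theorem \ref{main} and its explicit cases. The examples are built in Section \ref{examples}.

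\section{Preliminaries on local-global fields}\label{prelim}

\begin{notation}
All fields have characteristic $0$. We write $\G(K)$ for the absolute Galois group of $K$. Independence of fields means algebraic independence. A variety is \emph{nice} if it is smooth and geometrically integral. Monster models are taken saturated, with the usual set-theoretic convention.
\end{notation}

\subsection{V-topologies}

A \emph{V-topology} is the topology of a non-trivial valuation or of an archimedean absolute value. Orders induce V-topologies. A V-topological field is \emph{t-henselian} if for each $n\geq1$ the polynomial $X^{n+1}+X^n+u_{n-1}X^{n-1}+\dots+u_0$ has a root whenever the $u_k$ are small enough. Henselian, real closed and algebraically closed fields are examples.

\begin{fact}\label{PZ}
\begin{enumerate}
\item (Weak approximation.) Non-empty open sets for finitely many distinct V-topologies have a common point \cite[Theorem 4.1]{PZ}.
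\item A t-henselian field $F$ is algebraically closed in its completion \cite[Corollary 7.6]{PZ}. \'Etale morphisms induce local homeomorphisms on $F$-points \cite[Proposition 2.8]{HHJ}. So simple roots persist under small perturbations, and non-empty open sets of $F$-points of nice varieties are Zariski dense.
\item A definable t-henselian topology on an $\aleph_1$-saturated field comes from a henselian valuation \cite[Theorem 7.2]{PZ}. As $\mathbb Q$ is bounded, the valuation can be coarsened to have residue characteristic $0$.
\end{enumerate}
\end{fact}

\begin{lem}\label{noroot}
If a monic $P\in K_\tau[Y]$ has no root in $K_\tau$, then $1/P(K_\tau)$ is bounded, and no monic polynomial of the same degree close to $P$ has a root in $K_\tau$.
\end{lem}
\begin{proof}
Extend the valuation or absolute value to $K^\alg$. Then $K_\tau$ is closed in $K^\alg$, so the roots of $P$ stay away from it. The second assertion follows by continuity of roots.
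\end{proof}

In a t-henselian field $F\neq F^\alg$, a suitable translate of the interior of $1/P(F)$ is therefore a bounded open neighbourhood of $0$. Its multiples form a basis at $0$, so the topology is definable.

For a valued field with maximal ideal $\mathfrak m$, let $\rv$ be the natural map onto $\RV=F^\times/(1+\mathfrak m)\cup\{0\}$.

\begin{fact}[\cite{Bas}, {\cite[Proposition 4.3]{Fle}}]\label{QE}
Henselian fields of residue characteristic $0$ eliminate field quantifiers relative to $\RV$. So $\RV$ is stably embedded, and tuples $u,u'$ with $\rv\,p(u)=\rv\,p(u')$ for all polynomials $p$ over $\mathbb Z$ have the same type over $\RV$. In a saturated model, small such tuples are conjugate by an automorphism fixing $\RV$ pointwise \cite[Appendix]{CH}.
\end{fact}

It follows that in a t-henselian field $F\neq F^\alg$, a $B$-definable subset of $F$ is a neighbourhood of each of its points transcendental over $B$. By the Tarski--Vaught test, dense relatively algebraically closed subfields of $F$ are elementary.

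Curves of the following kind were used by Heinemann and Prestel \cite{HP}.

\begin{lem}\label{curve}
Let $P,P_1\in k[Y]$ be non-constant, with $P$ separable, and let $c\in k^\times$. The curve $P(y)P_1(z)=c$ is geometrically integral. It has a smooth point in every t-henselian extension of $k$ in which $P$ or $P_1$ has a simple root.
\end{lem}
\begin{proof}
As a polynomial in $z$, $P(y)P_1(z)-c$ is primitive, and its reciprocal is Eisenstein at any root of $P$. If $P$ has a simple root, choose $z$ with $P_1(z)$ very large and solve $P(y)=c/P_1(z)$ near that root. The other case is symmetric.
\end{proof}

\subsection{Localities and approximation}

\begin{defn}\label{defLG}
A family $\F$ of algebraic extensions of $K$ is \emph{compact} if, whenever each member of $\F$ contains a root of some polynomial in a set $\mathcal P\subseteq K[Y]$, a finite subset of $\mathcal P$ has the same property. The field $K$ is \emph{local-global} if it satisfies the local-global principle for some non-empty compact family of t-henselian algebraic extensions.
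\end{defn}

This is the \'etale compactness of \cite{Pop,HJP}. It holds for finite families. By logical compactness it also holds for the algebraic parts of the models of a theory, and so for all real closures and for all $p$-adic closures.

From now on $K$ is a local-global field with family $\F$ and localities $K_i=K_{\tau_i}$, $i\in I$. Let $I_d$ be the set of $i$ such that $K_i$ has a proper extension of degree at most $d$. The next two statements are essentially known, see \cite{HP,Sch,HJP} and \cite[Section 3]{MRK}. We prove them in the form we need.

\begin{lem}\label{local}
\begin{enumerate}
\item Each $K_i$ is isomorphic to a member of $\F$, and is t-henselian. A member of $\F$ which embeds in $K_i$ is isomorphic to it. For $j\neq i$, $K_j$ does not embed in $K_i$.
\item $K$ satisfies the local-global principle for $(K_i)_{i\in I}$.
\end{enumerate}
\end{lem}
\begin{proof}
All embeddings are over $K$. The topology of $F\in\F$ restricts to a V-topology $\tau(F)$ on $K$, and $K_{\tau(F)}$ embeds in $F$ by Fact \ref{PZ}(2). This gives (2).

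An algebraic extension which does not embed in $K_i$ has an element whose minimal polynomial has no root in $K_i$. So if no member of $\F$ embeds in $K_i$, compactness gives a separable $P$ with a root in every member and none in $K_i$. Then $P(K)P(K)\supseteq K^\times$ by Lemma \ref{curve}, which contradicts Lemma \ref{noroot}.

Now let $F\in\F$ embed in $K_i$. If $\tau(F)\neq\tau_i$, weak approximation and Lemma \ref{noroot} give a polynomial over $K$ with a root in $F$ and none in $K_i$. Hence $\tau(F)=\tau_i$. The algebraic extensions $F$ and $K_i$ then embed in each other, so the continuous embedding $K_i\to F$ is an isomorphism. The last assertion of (1) follows as well.
\end{proof}

\begin{prop}[Approximation]\label{approx}
Let $V$ be a nice $K$-variety with a point in every locality. Let $J\subseteq I$ be finite, and let $U_j\subseteq V(K_j)$ be non-empty and open for $j\in J$. Then some point of $V(K)$ lies in every $U_j$.
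\end{prop}
\begin{proof}
We may assume that $V$ is affine, with coordinates $x_k$. Fix $i\in J$. We construct a nice variety $V'\to V$ with a point in every locality, such that $V'(K_i)$ maps into $U_i$ and each $U_j$ has non-empty preimage. Repeating this for each element of $J$ and applying Lemma \ref{local}(2) proves the proposition.

Take $q\in U_i$, a monic $P_0\in K[Y]$ with no root in $K_i$, and a $\tau_i$-small $a\in K^\times$. By density of $K$ and the inverse function theorem there are $b_k\in K$ and $z_k^0\in K_i$ such that $z^0_k$ is a simple root of $(x_k(q)-b_k)P_0(z)-a$. Let $L\subseteq K_i$ be the finite extension generated by $q$ and the $z^0_k$.

By Lemma \ref{local}, each member of $\F$ either contains a conjugate of $L$ or contains a root of a polynomial with no root in $K_i$. The latter holds for $K_j$ when $j\neq i$. Compactness gives a non-constant separable $P\in K[Y]$ with no root in $K_i$ and a root in each $K_j$, $j\in J\setminus\{i\}$, such that every locality contains a root of $P$ or a conjugate of $L$. For a $\tau_i$-small $c\in K^\times$, let $V'$ be the locus where the scheme
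\[\big((x_k-b_k)P_0(z_k)-a\big)P(y_k)=c\qquad\text{(for all $k$)}\]
is smooth over $V$. By Lemma \ref{curve}, $V'$ is nice. In a locality containing a root of $P$, every point of $V$ with all $x_k\neq b_k$ lifts to $V'$. In a locality containing a conjugate of $L$, the corresponding conjugate of $q$ lifts.

Finally, $S_0=1/P_0(K_i)$ and $S=1/P(K_i)$ are bounded, and on $V'(K_i)$ we have
\[x_k-x_k(q)\in a(S_0-S_0)+cSS_0.\]
So $V'(K_i)$ maps into $U_i$ if $a$, and then $c$, were chosen small enough.
\end{proof}

\begin{lem}\label{deftop}
If (a) holds, each $\tau_i$ is definable in the field $K$.
\end{lem}
\begin{proof}
By weak approximation choose a monic separable $P\in K[Y]$, of some degree $d$, with no root in $K_i$ and a root in $K_j$ for $j\in I_d\setminus\{i\}$. It also has a root in $K_j$ for $j\notin I_d$. The set $S=1/(P(K)P(K))$ is $\tau_i$-bounded. Take $y_0\in K$ with $P'(y_0)\neq0$. If $c\in K$ is $\tau_i$-close to $P(y_0)^2$, the curve $P(y)P(z)=c$ has a smooth point in every locality, so $1/c\in S$. Thus $S-S$ is a bounded neighbourhood of $0$.
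\end{proof}

\section{The skeleton of a local-global field}\label{skeleton}

Let $\Et_d$ be the $\mathbb Q$-variety of structure constants of \'etale algebras of rank $d$. Geometrically it is one orbit of $\mathrm{GL}_d$ with finite stabilizer, so it has dimension $d^2$. For $\gamma\in\Et_d(R)$, write $R\al\gamma$ for the corresponding algebra on $R^d$. For non-empty $J\subseteq I$ put $\A_J=\prod_{i\in J}K_i$, with $K$ embedded diagonally. A \emph{$K$-form} of an $\A_J$-algebra $R$ is a $K$-subalgebra $\Lambda$ such that $\Lambda\otimes_K\A_J\to R$ is an isomorphism.

\begin{defn}\label{defSk}
The \emph{skeleton} $\Sk(K)$ has the following sorts:
\begin{itemize}
\item the fields $K_i$, in the language of rings;
\item for each $d\geq1$ and finite non-empty $J\subseteq I$, the set $X_{J,d}$ of pairs $(\gamma,\Lambda)$, where $\gamma\in\Et_d(\A_J)$ and $\Lambda$ is a $K$-form of $\A_J\al\gamma$.
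\end{itemize}
It has the projections $(\gamma,\Lambda)\mapsto\gamma$ and the restrictions $X_{J,d}\to X_{J',d}$ for $J'\subseteq J$. It also has relations $\Mor((\gamma,\Lambda),(\gamma',\Lambda'),g)$, saying that the matrix $g$ is an algebra homomorphism $\A_J\al\gamma\to\A_J\al{\gamma'}$ with $g\Lambda\subseteq\Lambda'$.
\end{defn}

For $\gamma\in\Et_d(K)$ we write $[\gamma]_J$, or just $[\gamma]$, for $(\gamma,K\al\gamma)\in X_{J,d}$.

\begin{rem}\label{remSk}
\begin{enumerate}
\item Every element of $X_{J,d}$ is the image of some $[\gamma]$ under an isomorphism $g$. It is thus definable from $[\gamma]$ and $g$.
\item Every $K$-algebra homomorphism between $K$-forms extends to a matrix $g$. So the skeleton can express that two forms are isomorphic, or that a form has a homomorphism to $K$.
\item The restriction maps are onto. If (b) holds and $J\supseteq I_d$, the projection of $X_{J,d}$ has fibres of bounded finite size. Indeed, algebras of rank $d$ split outside $I_d$, and $\A_J\al\gamma$ has at most $(d!)^{|J|}$ automorphisms.
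\end{enumerate}
\end{rem}

\begin{notation}\label{monster}
For the rest of this section we assume (a) and $I\neq\emptyset$. In particular $I$ is countable. Let $\U$ be a monster model of the structure formed by $K$, the $K_i$ and the inclusions, with countably many constants from $K$ defining the topologies, both in $K$ and in the $K_i$. We keep the letter $K$ for the first sort of $\U$, and write $F_i$ for the others. Now $\A_J=\prod_{i\in J}F_i$, $\A=\A_I$, and $\Sk$ is the skeleton built from these sorts. It is interpretable in $\U$.

The field $K$ is dense in each $F_i$, and Proposition \ref{approx} still holds with $F_i$ for $K_i$. Indeed, nice affine varieties of bounded complexity have points of degree at most some $d$. For them the proposition involves only the finitely many $i\in I_d\cup J$, and is a first-order statement.

For a subfield $B\subseteq K$, let $\cl(B)=B^\alg\cap K$. Let $B^\flat$ be the tuple in $\Sk$ which lists the elements of $B$ in each $F_i$ and the $[\gamma]_J$ with $\gamma\in\Et_d(B)$.
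\end{notation}

\subsection{Density theorem}

\begin{thm}\label{density}
Let $B\subseteq K$ be a small subfield and $J\subseteq I$ finite. For $i\in J$, let $u_i$ be a finite tuple from $F_i$, with locus $Z_i$ over $B$. Let $\theta$ be a formula of $\Sk$ over $B^\flat$ which holds of $u=(u_i)_{i\in J}$. Then $\theta$ holds on a neighbourhood of $u$ in $\prod_{i\in J}Z_i(F_i)$.
\end{thm}
\begin{proof}
We may assume that $B$ is finitely generated. The conclusion is first-order. By Fact \ref{PZ}(3) we may therefore pass to a saturated model in which each $F_i$ carries a henselian valuation of residue characteristic $0$ inducing its topology. By compactness it suffices to prove $\theta(u')$ when $\rv\,p(u_i')=\rv\,p(u_i)$ for all $i\in J$ and all polynomials $p$ over $B$. This is because on $Z_i$ each of these conditions is either automatic or open.

Call an automorphism $\sigma$ \emph{infinitesimal} if $\rv\,\sigma(x)=\rv\,x$ for all $x$. By Fact \ref{QE} there is an infinitesimal automorphism $\sigma_i$ of $F_i$ over $B$ which sends $u_i$ to $u_i'$. Put $\sigma_i=\mathrm{id}$ for $i\notin J$. We will extend $\sigma=(\sigma_i)_{i\in I}$ to an automorphism of $\Sk$ fixing $B^\flat$.

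\begin{claim}
$\sigma_i$ extends to an automorphism $\tilde\sigma_i$ of $F_i^\alg$ which commutes with $\G(F_i)$ and fixes $B^\alg$ pointwise.
\end{claim}
By Fact \ref{QE} applied in $F_i^\alg$, the union of $\sigma_i$ and the identity of $\RV(F_i^\alg)$ is elementary. So $\sigma_i$ has an infinitesimal extension $\tilde\sigma_i$. Next, an infinitesimal automorphism $g$ fixes every element $x$ with finite orbit. Otherwise, if $g^nx=x$ and $y=gx-x\neq0$, the sum $\sum_{k<n}g^ky=0$ would have leading term $\rv(ny)\neq0$. Hence $\tilde\sigma_i$ fixes $B^\alg$. For $h\in\G(F_i)$, the commutator of $h$ and $\tilde\sigma_i$ is infinitesimal and fixes $F_i$, so it is trivial. This proves the claim.

Let $\gamma\in\Et_d(F_i)$. View the geometric points of $F_i\al\gamma$ as linear forms $\xi$ with coefficients in $F_i^\alg$. Then $\xi\mapsto\tilde\sigma_i\xi$ is a $\G(F_i)$-equivariant bijection onto the points of $F_i\al{\sigma_i\gamma}$. So there is a unique $F_i$-algebra isomorphism
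\[\eta_\gamma:F_i\al\gamma\to F_i\al{\sigma_i\gamma}\quad\text{with}\quad(\tilde\sigma_i\xi)\circ\eta_\gamma=\xi\ \text{ for all }\xi.\]
Evaluating on points shows that $\sigma_i(g)\eta_\gamma=\eta_{\gamma'}g$ for every homomorphism $g:F_i\al\gamma\to F_i\al{\gamma'}$. If $\gamma$ is over $B$, then $\eta_\gamma$ is the identity. Taking products over $i$, the rule $(\gamma,\Lambda)\mapsto(\sigma\gamma,\eta_\gamma\Lambda)$ gives the required automorphism.
\end{proof}

\begin{cor}\label{trace}
For each formula $\theta$ of $\Sk$, the set of tuples $(u,\gamma)$ from $K$ such that $\theta(u,[\gamma])$ holds is definable in the field $K$. Here each entry of $u$ is read in a specified $F_i$.
\end{cor}
\begin{proof}
Let $F_i^\circ$ be the algebraic closure of $K$ in $F_i$. It is the algebraic part of the completion of $K$ at $i$. The skeleton $\Sk^\circ$ built from the $F_i^\circ$ is a substructure of $\Sk$, because isomorphisms of \'etale algebras are algebraic over their structure constants.

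We check that $\Sk^\circ\prec\Sk$. By Remark \ref{remSk}(1), it suffices to apply the Tarski--Vaught test to a variable of sort $F_i$, with parameters from the $F_j^\circ$ and from $B^\flat$ for a small $B\subseteq K$. A witness algebraic over $B$ and the parameters in $F_i^\circ$ lies in $F_i^\circ$. Any other witness can be moved into $K$, by Theorem \ref{density} and density of $K$.

An automorphism of the field $K$ fixing our constants preserves each topology, by Lemma \ref{deftop}. So it acts on the $F_i^\circ$ and on $\Sk^\circ$, and preserves the set in question. That set is therefore a union of types of the field $K$ over the constants. Since it is definable in $\U$, compactness makes it definable in $K$.
\end{proof}

\subsection{Types}

\begin{defn}
Let $\widetilde M/M$ be a Galois extension of small fields. A \emph{virtual embedding} of $\widetilde M/M$ consists of
\begin{itemize}
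\item field embeddings $e_i:M\to F_i$ for $i\in I$, which make $\A$ an $M$-algebra, and
\item a $K$-form $\Lambda(\gamma)$ of $M\al\gamma\otimes_M\A$ for each $\gamma\in\Et_d(M)$ split by $\widetilde M$,
\end{itemize}
such that every homomorphism $M\al\gamma\to M\al{\gamma'}$ maps $\Lambda(\gamma)$ into $\Lambda(\gamma')$. When $\widetilde M=M^\alg$ we speak of a virtual embedding of $M$.
\end{defn}

A $K$-form over $\A$ is the same as a compatible family of $K$-forms over the $\A_J$ with $J$ finite. So a virtual embedding is a tuple in $\Sk$, and its image under an automorphism of $\Sk$ is again a virtual embedding. An embedding $f:M\to K$ gives the virtual embedding $f(M)^\flat$, with $\Lambda(\gamma)=K\al{f\gamma}$. The \emph{type} of a virtual embedding is its type in $\Sk$.

The next proof is a form of the field crossing argument \cite{FJ}.

\begin{prop}[Embedding lemma]\label{embed}
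Let $B\subseteq K$ be a small subfield, $M/B$ a regular extension, and $\widetilde M/M$ a Galois extension containing $B^\alg$. Let $(e,\Lambda)$ be a virtual embedding of $\widetilde M/M$ extending the inclusion of $B$. Then some $B$-embedding $M\to K$ has the same type as $(e,\Lambda)$.
\end{prop}
\begin{proof}
By saturation it suffices to satisfy finitely many algebraic relations over $B$ and one formula of the type. Let $J$ be the finite set of indices involved. Choose a finite Galois subextension $N=M\al\delta$, with group $Q$, which splits all the algebras involved. For such an algebra, $\Lambda(\gamma)$ is the unique $K$-form sent into $\Lambda(\delta)$ by all the homomorphisms $M\al\gamma\to N$. So we may assume that the formula is $\theta(e(m),\Lambda(\delta))$, for a finite tuple $m$ from $M$.

Let $B'=B^\alg\cap N$. Choose a finitely generated smooth $B$-subalgebra $R\subseteq M$ over which all these data are defined, including the action of $Q$, the inclusion $B'\subseteq R\al\delta$ and the splittings above. Then $V=\operatorname{Spec}R$ is nice over $B$, and $W=\operatorname{Spec}R\al\delta$ is a $Q$-torsor over $V$ which is nice over $B'$. It is enough to find $v\in V(K)$ with $\theta(m(v),[\delta(v)])$.

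The form $T=\Lambda(\delta)$ is a Galois $K$-algebra with group $Q$. It contains $B'\otimes_BK$, since the virtual embedding extends the inclusion of $B$. Let $Y$ be the $K$-scheme whose points in a $K$-algebra $S$ are the pairs $(v,g)$, where $v\in V(S)$ and
\[g:T\otimes_KS\longrightarrow S\al{\delta(v)}\]
is a $Q$-equivariant isomorphism compatible with the maps from $B'$. It is finite \'etale over $V_K$. Fix a point $t:T\to K^\alg$. Then $g\mapsto t\circ g^{-1}$ identifies $Y_{K^\alg}$ with the base change of $W$ along $t|_{B'}$. So $Y$ is nice. For every $i\in I$, the embedding $e_i$ and the isomorphism $T\otimes_KF_i\to F_i\al{e_i\delta}$ give a point $y_i\in Y(F_i)$.

Write $T\cong K\al\gamma$ using a basis which is generic over all the data. Then $\gamma$ has transcendence degree $d^2=\dim\Et_d$ over $B(e_i(R))$ for each $i\in J$, where $d=[N:M]$. The scheme $Y$ is defined over $B_1=\cl(B(\gamma))$, and $y_i$ is generic in $Y$ over $B_1$ for $i\in J$.

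For $(v,g)\in Y(\A_J)$, the statement $\theta(m(v),g[\gamma])$ is a formula of $\Sk$ over $B_1^\flat$. It holds of $(y_i)_{i\in J}$. By Theorem \ref{density} it holds on a neighbourhood of this point, and by Proposition \ref{approx} it holds at some $(v,g)\in Y(K)$. For this point $g[\gamma]=[\delta(v)]$, as required.
\end{proof}

\begin{cor}\label{types}
Let $D=\cl(D)\subseteq K$ be small. Let $f:D\to K$ be an embedding such that $f(D)^\flat$ and $D^\flat$ have the same type. Then $f(D)=\cl(f(D))$, and $f$ is elementary for the field $K$.
\end{cor}
\begin{proof}
The equality $D=\cl(D)$ says that $K\al\gamma$ has no homomorphism to $K$ when $D\al\gamma$ is a proper field extension of $D$. By Remark \ref{remSk}(2) this passes to $f(D)$.

We show that such maps $f$ have the back-and-forth property. Given $a\in K$, let $M=\cl(D(a))$, which is regular over $D$. Take an automorphism $\sigma$ of $\Sk$ sending $D^\flat$ to $f(D)^\flat$. Identifying $D$ with $f(D)$, the tuple $\sigma(M^\flat)$ is a virtual embedding of $M$ extending the inclusion of $f(D)$. Proposition \ref{embed} extends $f$ to an embedding of $M$ with the type of $M^\flat$. The other direction is symmetric.
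\end{proof}

\subsection{Amalgamation theorem}

\begin{thm}\label{amalg}
Let $A_1,\dots,A_k\subseteq K$ be small subfields, independent over a common subfield $E$. Let $C/E$ be a small regular extension. For each $j$, let $D_j$ be an algebraic extension of the free compositum $CA_j$ over $E$, with
\begin{equation}\label{disj}
D_j\cap C^\alg A_j^\alg=CA_j.
\end{equation}
Suppose we are given virtual embeddings of the $D_j$ which extend the inclusions of the $A_j$ and have a common restriction $(e,\Lambda)$ to $C$. Suppose that $e_i(C)$ is independent from $B=A_1\cdots A_k$ over $E$, for every $i\in I$. Then there are $A_j$-embeddings $f_j:D_j\to K$ which agree on $C$ and have the types of the given virtual embeddings.
\end{thm}
\begin{proof}
Place all these fields in one algebraically closed field, with $C$ independent from $B$ over $E$. Put $M=BD_1\cdots D_k$ and $\widetilde M=B^\alg D_1^\alg\cdots D_k^\alg$. By Proposition \ref{embed}, it suffices to show that $M/B$ is regular and that the given virtual embeddings and the inclusion of $B$ extend to a virtual embedding of $\widetilde M/M$.

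\begin{claim}
Let $\epsilon_B,\epsilon_C,\epsilon_j$ be embeddings of $B^\alg,C^\alg,D_j^\alg$ into a field, where $\epsilon_j$ agrees with $\epsilon_C$ on $C^\alg$ and with $\epsilon_B$ on $A_j^\alg$. If $\epsilon_C(C)$ is independent from $\epsilon_B(B)$ over the image of $E$, they have a common extension to $\widetilde M$.
\end{claim}
The maps $\epsilon_B$ and $\epsilon_C$ glue by linear disjointness over $E^\alg$. Let $A'$ be the compositum of $E$ and the $A_l$ with $l\neq j$. Then
\[(A'A_j)^\alg(A'C)^\alg\cap(CA_j)^\alg=C^\alg A_j^\alg\]
(compare \cite[Lemma 2.5]{Cha}). Indeed, the ACF-type of $A'$ over $(CA_j)^\alg$ is finitely satisfiable in $E^\alg$. So in an expression for an element of the left side, the parameters from $A'$ can be specialized to $E^\alg$. It follows that the Galois extension $D_j^\alg$ of $C^\alg A_j^\alg$ is linearly disjoint from $B^\alg C^\alg\prod_{l\neq j}D_l^\alg$ over that field. The claim follows by adding the $\epsilon_j$ one at a time.

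Let $\mathcal Z$ be the diagram of the fields $E,A_j,C,B,D_j$ with their inclusions. By the claim, $\Gal(\widetilde M/M)$ is the group of compatible families in $\prod_{Z\in\mathcal Z}\G(Z)$. Any $\epsilon_B\in\G(B)$ belongs to such a family. To see this, first choose $\epsilon_C\in\G(C)$ agreeing with it on $E^\alg$, using regularity of $C/E$. Then choose $\epsilon_j\in\G(D_j)$, using \eqref{disj}. Hence $M/B$ is regular. The same two choices extend the given embeddings into $F_i$ to a compatible family of embeddings into $F_i^\alg$. The claim then gives a common extension $e_i:M\to F_i$.

It remains to construct the $K$-forms. The $M$-algebra $\widetilde M$ is the colimit of the ind-\'etale $M$-algebras $Z^\alg\otimes_ZM$, for $Z\in\mathcal Z$, since the two have the same geometric points. The virtual embedding of $Z$ gives a $\G(Z)$-stable $K$-form $\Lambda_Z$ of $Z^\alg\otimes_Z\A$. By hypothesis the arrows of the diagram respect these forms. Colimits commute with base change, so the colimit $\widetilde\Lambda$ of the $\Lambda_Z$ is a $K$-form of $\widetilde M\otimes_M\A$. It is stable under $\Gal(\widetilde M/M)$.

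For $\gamma$ split by $\widetilde M$, let $\Lambda(\gamma)$ be the set of elements of $M\al\gamma\otimes_M\A$ which every homomorphism $M\al\gamma\to\widetilde M$ sends into $\widetilde\Lambda$. It is a $K$-form, because taking Galois invariants commutes with base change. It is functorial in $\gamma$. If $\gamma$ is over some $Z\in\mathcal Z$, it contains the given form and so equals it.
\end{proof}

\section{Local-global fields and their stability theoretic properties}\label{stability}

An \emph{inp-pattern of depth $\kappa$} in the variables $x$ is an array $(\varphi_l(x;a_{l,j}))_{l<\kappa,\,j<\omega}$ in which row $l$ is $k_l$-inconsistent for some finite $k_l$, and every \emph{path} $\{\varphi_l(x;a_{l,f(l)}):l<\kappa\}$ is consistent. The \emph{burden} is the supremum of the depths. A formula has TP$_2$ if it gives a pattern of depth $\omega$ with constant $k_l$. A theory is NTP$_2$ if no formula has TP$_2$.

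\begin{fact}[{\cite[Section 2]{Che}}]\label{inp}
The rows of an inp-pattern may be taken mutually indiscernible and of any infinite length. A countable theory is NTP$_2$ if and only if it has no pattern of depth $\aleph_1$. If none of finitely many sorts has a pattern of depth $\aleph_1$, neither does their product.
\end{fact}

We will also use two standard remarks. A sequence indiscernible over a set is indiscernible over its algebraic closure, so the entries of mutually indiscernible rows may be enlarged by algebraic elements. And by the pigeonhole principle, the image of a pattern under a definable map with boundedly finite fibres is a pattern.

\subsection{Two sources of TP$_2$}

In this subsection $K$ is an arbitrary local-global field.

\begin{prop}\label{neca}
If (a) fails, $K$ has TP$_2$.
\end{prop}
\begin{proof}
For some $d\geq2$, infinitely many localities have an extension of degree $d$. Fix $m,n$ and such localities $K_1,\dots,K_m$. By weak approximation choose monic $P_l\in K[Y]$ of degree $d$, with no root in $K_l$ and a simple root in $K_k$ for all $k\neq l$. Consider variables $b_{l,j}$, $x_f$ and $y_{f,l}$, where $1\leq l\leq m$, $j<n$ and $f:\{1,\dots,m\}\to n$. Let $V$ be defined by
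\[(x_f-b_{l,f(l)})\,P_l(y_{f,l})=1,\qquad P_l'(y_{f,l})\neq0\qquad\text{(for all $f,l$)}.\]
It is \'etale over the affine space of the $(b,x)$. The cover with index $(f,l)$ is totally ramified along the hyperplane $x_f=b_{l,f(l)}$, where all the other covers are unramified. So $V$ is nice. Choose $y_l\in K$ with $P_l'(y_l)\neq0$. Then $x_f=0$, $y_{f,l}=y_l$, $b_{l,j}=-1/P_l(y_l)$ is a $K$-point, so $V$ has points in all localities.

Let $S_l=1/P_l(K_l)$, a bounded set. Let $U_l\subseteq V(K_l)$ be the open set where the differences $b_{l,j}-b_{l,j'}$, $j\neq j'$, lie outside the closure of $S_l-S_l$. It is non-empty. Indeed, choose the $b_{l,j}$ far apart and put $x_f=b_{l,f(l)}+1/P_l(y_l)$. For $k\neq l$, choose the $b_{k,j}$ so large that each $1/(x_f-b_{k,j})$ is a value of $P_k$ near its simple root.

Proposition \ref{approx} gives a $K$-point in all the $U_l$. For this point the sets $b_{l,j}+1/P_l(K)$ are pairwise disjoint in each row, and $x_f$ realizes the path $f$. As $m,n$ are arbitrary, the formula $\exists y\,(x-b)P(y)=1$, with $b$ and the coefficients of $P$ as parameters, has TP$_2$.
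\end{proof}

The next argument adapts the one for unbounded PAC fields in \cite{Cha0,Mon}.

\begin{prop}\label{necb}
If (a) holds and (b) fails, $K$ has TP$_2$.
\end{prop}
\begin{proof}
Suppose that (b) fails in rank $d$, so that $d\geq2$, and fix $m,n$. Take pairwise non-isomorphic algebras $L_j$, $j<n$, of rank $d$ with the same localizations $R_i$. Identify affine $d$-space with the monic polynomials $x$ of degree $d$. The set of $x$ with $K_i[Y]/(x)\cong R_i$ is non-empty and open, since the characteristic polynomial map on $R_i$ is \'etale at generators. Choose $x_i$ in this set for each $i\in I_d$. Then choose distinct $b_1,\dots,b_m\in K$ so small at these places that all the $x_i+b_l$ still define $R_i$.

The formulas ``$K[Y]/(x+b_l)\cong L_j$'' are instances of one formula, and are pairwise inconsistent for fixed $l$. Given a path $f$, let $V$ be the variety of tuples $(x,\alpha_1,\dots,\alpha_m)$ such that $x+b_l$ is separable and is the characteristic polynomial of $\alpha_l\in L_{f(l)}$, for every $l$.

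Geometrically, $V$ is a fibre product of $m$ covers with group $S_d$. The $l$-th cover is branched exactly along the irreducible hypersurface $\operatorname{disc}(x+b_l)=0$, and its inertia groups there generate $S_d$. These hypersurfaces are distinct. Otherwise the discriminant locus would be invariant under adding arbitrary constants, whereas $Y^d+t$ is separable for $t\neq0$. So the monodromy group is $S_d^m$, and $V$ is nice.

It has points in $K_i$ for $i\in I_d$ by the choice of the $b_l$. It has points in the other localities because all algebras of rank $d$ split there. A $K$-point of $V$ realizes the path $f$.
\end{proof}

\subsection{NTP$_2$ and burden}

We now assume (a) and $I\neq\emptyset$, and work in $\U$ as in Notation \ref{monster}. Let $\bar x=(x_i)_{i\in I}$, with $x_i$ of sort $F_i$.

\begin{prop}\label{upper}
Assume (b). If the field $K$ has an inp-pattern of depth $\kappa$ in one variable, then $\Sk$ has one in $\bar x$.
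\end{prop}
\begin{proof}
We may assume $\kappa\geq2$. Take a pattern $(\varphi_l(x;a_{l,j}))$ with rows mutually indiscernible in $\U$ and indexed by $j<\omega_1$. Let $E$ be the relative algebraic closure of the field generated by all the $a_{l,j}$ with $j<\omega$. For $j\geq\omega$ put $A_{l,j}=\cl(E(a_{l,j}))$. Enumerate these fields so that the rows $(A_{l,j})_{j\geq\omega}$ are mutually indiscernible over $E$.

Let $j\geq\omega$, and consider a formula whose parameters, possibly imaginary, are algebraic over $E$ and the $a_{l,j'}$ with $j'>j$. If $a_{l,j}$ satisfies it, then by indiscernibility so does $a_{l,n}$ for all large $n<\omega$. This has two consequences.
\begin{enumerate}
\item[(i)] For each $l$, the fields $A_{l,j}$ are independent over $E$.
\item[(ii)] If an \'etale $K$-algebra $L$ has a presentation over $A_{l,\omega}$ and one over $A_{l,\omega+1}$, then it has one over $E$.
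\end{enumerate}
For (ii), the isomorphism class of $L$ is definable over $A_{l,\omega+1}$. Apply the observation to a formula saying that $L$ has a presentation whose entries are roots of given non-zero polynomials over $E(a_{l,\omega})$.

Let $c$ realize $\{\varphi_l(x;a_{l,\omega}):l<\kappa\}$ and put $C=\cl(E(c))$. We have $c\notin A_{l,\omega}$, since otherwise any other row would be indiscernible over $c$, and hence consistent. So $C$ is independent from each $A_{l,\omega}$ over $E$. Let $p_l(z;A_{l,\omega}^\flat)$ be the type of $C^\flat$ over $A^\flat_{l,\omega}$ in $\Sk$.

\begin{claim}
For each $l$, the set $\bigcup_{j\geq\omega}p_l(z;A_{l,j}^\flat)$ is inconsistent.
\end{claim}
Suppose that $\xi$ realizes it, and drop the index $l$. Then $\xi$ is a virtual embedding $(e,\Lambda)$ of $C$. Put $A=A_\omega$ and $D=\cl(CA)$.

We first check \eqref{disj}. Let $L$ be a finite extension of $K$ inside $KC^\alg\cap KA^\alg$. Then $L\cong K\al\beta\cong K\al{\gamma_\omega}$, with $\beta$ over $C$ and $\gamma_\omega$ over $A$. The type $p$ says that the corresponding forms are isomorphic. So $\Lambda(\beta)\cong K\al{\gamma_j}$ for every $j$, where $\gamma_j$ is the copy of $\gamma_\omega$ over $A_j$. By (ii), $L\subseteq KE^\alg$. Thus $KC^\alg\cap KA^\alg=KE^\alg$. This means that $\G(K)$ maps onto
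\[\G(C)\times_{\G(E)}\G(A)=\Gal(C^\alg A^\alg/CA),\]
and hence $D\cap C^\alg A^\alg=CA$.

Let the row be $k$-inconsistent, and take $\aleph_1$ disjoint blocks of $k$ indices. Each $e_i(c)$ is transcendental over $E$. By (i) it is algebraic over the compositum of the $A_j$ for at most one block. As $I$ is countable, there is a block for which this happens for no $i$.

For $j$ in this block, take an automorphism $\sigma_j$ of $\Sk$ sending $(C^\flat,A^\flat)$ to $(\xi,A_j^\flat)$. Let $D_j$ be a copy of $D$ in which $A$ is identified with $A_j$. The tuples $\sigma_j(D^\flat)$ are virtual embeddings of the $D_j$ which satisfy the hypotheses of Theorem \ref{amalg}. We obtain embeddings $f_j:D\to K$ which agree on $C$, send $a_\omega$ to $a_j$, and have the type of $D^\flat$. They are elementary by Corollary \ref{types}. So the common value $f_j(c)$ satisfies $\varphi(x;a_j)$ for $k$ values of $j$. This contradiction proves the claim.

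For each $l$ choose $\theta_l\in p_l$ whose row is inconsistent. Let $\bar c$ be $c$ read in every $F_i$. By Remark \ref{remSk}(3), $C^\flat$ is algebraic over $\bar c$ and $E^\flat$ in $\Sk$. So the finite part of $C^\flat$ occurring in $\theta_l$ satisfies a formula $\chi_l(z,\bar c)$ over $E^\flat$, where $\chi_l(z,\bar x)$ has boundedly many solutions for every $\bar x$. The rows given by $\exists z\,(\chi_l\wedge\theta_l)$ are inconsistent by the pigeonhole principle. Their paths are realized by conjugates of $\bar c$, by mutual indiscernibility.
\end{proof}

\begin{prop}\label{lower}
If $\Sk$ has an inp-pattern of depth $\kappa$ in $\bar x$, then the field $K$ has one in one variable.
\end{prop}
\begin{proof}
By Remark \ref{remSk}(1) we may write the rows as $\theta_l(\bar x;u_{l,j},[\gamma_{l,j}])$, where $\gamma_{l,j}$ is a tuple from $K$ and $u_{l,j}$ is a tuple from the $F_i$. Take the rows mutually indiscernible in $\U$. Enlarge $u_{l,j}$ so that its $F_i$-part lists a relatively algebraically closed subfield of $F_i$ containing $\gamma_{l,j}$. Let $c=(c_i)$ realize the first column. For a path $f$, let $c^f$ be the image of $c$ under an automorphism of $\U$ sending the first column to $f$.

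Fix finitely many rows and columns. We replace row $l$ by a row of subsets of $K$, defined by a formula and with an inconsistency bound that depend only on $l$. We arrange that the set in position $(l,f(l))$ contains all elements of $K$ which are close enough to $c_i^f$ for finitely many $i$. Weak approximation then realizes all the paths, and compactness gives the proposition.

Fix $l$ and drop it from the notation. Let $J$ be the set of $i$ such that $x_i$ occurs in $\theta$ and $c_i$ is an entry of $u_0$. Let $\alpha_{i,j}$ be the corresponding entry of $u_j$, so that $c_i^f=\alpha_{i,f(l)}$. If for some $i\in J$ the $\alpha_{i,j}$ are pairwise distinct, replace the row by the traces on $K$ of pairwise disjoint basic neighbourhoods of them.

Otherwise $\alpha_{i,j}$ is independent of $j$ for all $i\in J$. Substituting it for $x_i$ keeps the row inconsistent. Discard the unused entries of $u_j$. For each remaining variable $x_i$, the element $c^f_i$ is transcendental over $\gamma_{f(l)}$ and the $F_i$-part of $u_{f(l)}$. Let $Z_j$ be the product of the loci over $\mathbb Q(\gamma_j)$ of the $F_i$-parts of $u_j$. It is defined from $\gamma_j$ by equations independent of $j$.

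By Theorem \ref{density} there is a box $W_j$ around $u_j$ with the following property: for each of the finitely many paths $f$ with $f(l)=j$, the formula $\theta(\bar x;u',[\gamma_j])$ holds for all $u'\in W_j\cap Z_j$ and all $\bar x$ near $c^f$. By density we may take $W_j$ to be a product of basic open sets with parameters in $K$. The sets
\[\{x\in K:\ \theta(x,\dots,x;u',[\gamma_j])\text{ for all }u'\in W_j\cap Z_j\}\]
are uniformly definable in the field $K$, by Corollary \ref{trace}. Taking $u'=u_j$ shows that they inherit the inconsistency bound of the row. They contain the required neighbourhoods.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Conditions (a) and (b) are necessary by Propositions \ref{neca} and \ref{necb}. Assume that they hold. If $I=\emptyset$, then $K$ is PAC by Lemma \ref{local}, and bounded by (b). It is therefore simple \cite{ChPi}, and (c) is vacuous.

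If $I\neq\emptyset$, Propositions \ref{upper} and \ref{lower} give the statement about depths. So $K$ is NTP$_2$ if and only if $\Sk$ has no pattern of depth $\aleph_1$ in $\bar x$. This is the case if $\Sk$ is NTP$_2$. Conversely, if there is no such pattern, there is none in any finite product of the sorts $F_i$, by Fact \ref{inp}. By Remark \ref{remSk}(3) there is then none in any $X_{J,d}$. Hence $\Sk$ is NTP$_2$.
\end{proof}

\subsection{Two explicit cases}

A profinite group is \emph{small} if it has finitely many open subgroups of each index.

\begin{cor}\label{explicit}
Let $K$ be a local-global field with $I\neq\emptyset$. Suppose that either
\begin{enumerate}
\item $K$ is bounded, or
\item $I=\{1,\dots,n\}$ and $\G(K)=\G(K_1)*\dots*\G(K_n)*P$, for some embeddings of the $K_i$ in $K^\alg$ and some small profinite group $P$.
\end{enumerate}
Then $K$ is NTP$_2$ if and only if every $K_i$ is, and $\bdn(K)=\sum_{i\in I}\bdn(K_i)$. Moreover, an NTP$_2$ local-global field with bounded localities is bounded.
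\end{cor}
\begin{proof}
The last assertion is immediate from (a) and (b). In case (1), (b) is clear. So is (a), since otherwise weak approximation gives infinitely many algebras of one rank with distinct localizations. In case (2), (a) is trivial, and (b) holds because a homomorphism $\G(K)\to S_d$ is determined by its restrictions to the factors.

Let $K_i^+$ be the field $K_i$ together with, for each $d$, a sort for the elements of $K_i^\alg$ of degree at most $d$ over $K_i$, and the graphs of the ring operations. We claim that $\Sk(K)$ is interpretable with parameters in the disjoint union of the $K_i^+$, with each $K_i$ interpreted as itself.

In case (1), let $\gamma_1,\dots,\gamma_r$ present all the $K$-algebras of rank $d$. A $K$-form of $\A_J\al\gamma$ is an isomorphism from some $\A_J\al{\gamma_s}$, modulo the finite group $\operatorname{Aut}(K\al{\gamma_s})$. The relation $\Mor$ is defined by listing the finitely many homomorphisms between these $K$-algebras.

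In case (2), a $K$-form of $\A_I\al\gamma$ amounts to a numbering by $\{1,\dots,d\}$ of the geometric points of each $K_i\al{\gamma_i}$, together with an action of $P$ on $\{1,\dots,d\}$, all modulo $S_d$. This is the universal property of the free product. There are finitely many such actions. The relation $\Mor$ says that $g$ induces the same map on numbers for all $i$, and that this map is $P$-equivariant. The sorts $X_{J,d}$ are definable quotients of $X_{I,d}$. This proves the claim.

Models of the theory of $K_i^+$ have the form $F^+$, and every automorphism of $F$ lifts to $F^+$. So $F$ is stably embedded, with its pure field structure \cite[Appendix]{CH}. In a disjoint union, every formula is a disjunction of conjunctions of formulas from the separate components. Given a pattern in $\bar x$ with mutually indiscernible rows, keep in each row a disjunct satisfied by a realization of the first column. Then keep a conjunct whose row is inconsistent. The pattern thus splits into patterns in the separate fields $K_i$. Conversely, patterns in the $K_i$ can be concatenated. Now apply Theorem \ref{main}.
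\end{proof}

\section{Unbounded examples}\label{examples}

Fields with prescribed localities and Galois groups have been constructed in \cite{Ers,Koe,HJ2}. We give a direct construction which also controls the theories of the localities.

Fix t-henselian fields $H_1,\dots,H_n$, none algebraically closed. A \emph{configuration} is a field $K$, together with elementary extensions $F_i\succeq H_i$ and embeddings $K^\alg\to F_i^\alg$ sending $K$ into $F_i$. It gives homomorphisms $\rho_i:\G(F_i)\to\G(K)$. There is a configuration with $K=\mathbb Q$. We extend configurations by enlarging $K$ and passing to elementary extensions of the $F_i$. Unions of chains of configurations are configurations. We use three operations.

\begin{itemize}
\item[(V)] Let $V$ be a nice $K$-variety, and let $U_i\subseteq V(F_i)$ be non-empty basic open sets. Replace $K$ by $K(V)$, embedded at the place $i$ by a generic point of $U_i$.

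\item[(T)] Let $\Pi$ be a profinite group and $\phi_i:\G(F_i)\to\Pi$ continuous homomorphisms. Let $\Pi$ permute variables $x$ indexed by the cosets of its open normal subgroups, and replace $K$ by $K(x)^\Pi$. For each finite quotient of $\Pi$, the $\phi_i$-equivariant tuples in $F_i^\alg$ form an $F_i$-structure on affine space, by Hilbert's Theorem 90. So over an elementary extension of $F_i$ there is an equivariant tuple which is algebraically independent over $F_i$, and we send $x$ to it. The new Galois group has a surjection onto $\Pi$ which induces each $\phi_i$.

\item[(A)] Replace $K$ by the fixed field of a closed subgroup of $\G(K)$ containing the images of all the $\rho_i$.
\end{itemize}

The extensions in (V) and (T) are regular, so the new embeddings extend to the algebraic closures compatibly with the old ones.

Consider a chain in which every instance of (V) that arises is eventually carried out. In its union, $K$ is dense in each $F_i$ and the $n$ topologies are distinct, as one sees by taking for $V$ the affine line. The algebraic closure $K_i$ of $K$ in $F_i$ is elementary in $F_i$, by the remark after Fact \ref{QE}. The restriction $\G(F_i)\to\G(K_i)$ is an isomorphism, since by density every \'etale $F_i$-algebra has a presentation over $K$. The field $K$ satisfies the local-global principle for $\{K_1,\dots,K_n\}$. By Lemma \ref{local} these are exactly its localities.

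We will use the field $H=\mathbb C((t^\Gamma))$, where $\Gamma\subseteq\mathbb R$ is the $\mathbb Z_{(2)}$-span of a countably infinite $\mathbb Q$-linearly independent set. Its absolute Galois group is $\mathbb Z_2^\omega$. It is NIP \cite[Appendix A]{Sim}. It has finite burden, because $\Gamma$ has finite dp-rank \cite{HH} and the residue field is algebraically closed \cite{Tou}.

\begin{proof}[Proof of Theorem \ref{free}]
Build a chain in which all instances of (V), and all instances of (T) with $\Pi$ finite, are eventually carried out. Cofinally often, apply (A) to the closed subgroup generated by the images of the $\rho_i$. In the union, the $\G(K_i)$ generate $\G(K)$. Moreover every family of homomorphisms from the $\G(K_i)$ to a finite group comes from some stage, and so extends to $\G(K)$. Hence $\G(K)$ is their free product. Corollary \ref{explicit} gives the statements on NTP$_2$ and burden.

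Now take $n=2$ and $H_1=H_2=H$. Then $K$ is unbounded and has finite burden. If $K$ had a non-trivial henselian valuation, it would be one of its own localities. It would then embed in the other one, contradicting Lemma \ref{local}.
\end{proof}

For the last theorem we code a set into the Galois group, in the spirit of \cite{CDM}; see also \cite{Ram}. The point is to do so without violating (b).

\begin{proof}[Proof of Theorem \ref{counter}]
Choose linearly independent characters $u_f,w_{l,j}\in\Hom(\G(H),\{\pm1\})$, where $l,j<\omega$ and $f$ ranges over the finitely supported maps $\omega\to\omega$. Put
\[S=\{u_fw_{l,f(l)}:f,l\},\qquad\Pi=\Big(\prod_{\chi\in S}\al{x_\chi}\Big)\rtimes\G(H),\]
where $x_\chi$ has order $3$ and $gx_\chi g^{-1}=x_\chi^{\chi(g)}$.

Take $n=1$ and $H_1=H$, and apply (T) to the inclusion $\G(H)\to\Pi$. Then carry out all instances of (V). Cofinally often, apply (A) to a closed subgroup which is minimal among those that contain the image of $\rho_1$ and map onto $\Pi$. Such subgroups exist by Zorn's lemma and compactness.

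The union is a local-global field $K$ with one locality $K_1\equiv H$, so (a) holds. It has a surjection $\pi:\G(K)\to\Pi$ which maps the pro-$2$ group $G_1=\G(K_1)$ onto $\G(H)$. Furthermore,
\begin{equation}\label{minimal}
\text{no proper open subgroup of $\G(K)$ containing $G_1$ maps onto $\Pi$,}
\end{equation}
since the finite extension corresponding to such a subgroup would come from a stage just after an application of (A).

\medskip\noindent\emph{Condition (b) holds.} Fix $\psi_1:G_1\to S_d$. It suffices to bound the number of its extensions to $\G(K)$ in terms of $d$. Let $S_0$ be the set of $\chi\in S$ which vanish on $\ker\psi_1$, so that $|S_0|\leq d!$. For $\chi\in S_0$ choose $g_\chi\in\G(K)$ above $x_\chi$.

Suppose that two extensions $\psi,\psi'$ agree on these $g_\chi$. Their equalizer is open and contains $G_1$, the $g_\chi$, and the normal subgroup $N=\ker\psi\cap\ker\psi'$. For $\chi\in S\setminus S_0$ there is $h\in\ker\psi_1\subseteq N$ with $\chi(h)=-1$. Then $\pi(N)$ contains $[\pi(h),x_\chi]=x_\chi^{-2}=x_\chi$. So the equalizer maps onto $\Pi$, and $\psi=\psi'$ by \eqref{minimal}. There are thus at most $(d!)^{d!}$ extensions.

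\medskip\noindent\emph{The set $S$ is definable.} Identify quadratic characters of $\G(K)$ with elements of $K^\times/K^{\times2}$, and view $S$ there by means of $\pi$. We show that $S$ is the set of signs of the surjections $\psi:\G(K)\to S_3$, which is a definable set. Each $\chi\in S$ is such a sign, by the definition of $\Pi$.

Conversely, given $\psi$, the group $\psi(G_1)$ lies in a subgroup of order $2$. The preimage $U$ of that subgroup has index $3$ and contains $G_1$. By \eqref{minimal} and maximality of $U$, we have $\ker\pi\subseteq U$. Hence $\ker\pi$ lies in the normal core of $U$, which is $\ker\psi$. So $\psi$ factors through $\Pi$. Some $x_\chi$ then maps to a $3$-cycle, and its conjugates show that the sign of $\psi$ is $\chi$.

\medskip\noindent\emph{The formula $xy\in S$ has TP$_2$.} The character $u_f$ lies in $w_{l,f(l)}S$ for every $l$, so all paths are finitely consistent. Suppose that $w_{l,j}S$ meets $w_{l,j'}S$ with $j\neq j'$. By linear independence we get $w_{l,j}w_{l,j'}=w_{m,f(m)}w_{m',f(m')}$ for some $f,m,m'$. The right side is either trivial or involves two different first indices, which is impossible. So the rows are $2$-inconsistent.
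\end{proof}

\end{document}
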